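\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\1}{{\bf 1}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\bfS}{{\bf S}}
\newcommand{\ex}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\stp}{\stackrel{\P}{\rightarrow}}
\newcommand{\std}{\stackrel{d}{\rightarrow}}

\begin{document}
\title[Sample covariances of a stochastic volatility model]{A short proof of the limit theory for the sample covariance matrix of a heavy-tailed stochastic volatility model}
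\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jan\ss en, Mikosch, Rezapour and Xie derived infinite variance stable limits for the entries and eigenvalues of the sample covariance matrix of a multivariate stochastic volatility model in which either the noise or the volatility is heavy-tailed. We give a short proof of their main theorems in both cases. It needs regular variation of real random variables only, and no tail process, anti-clustering condition, blocking or large deviation result. For heavy-tailed volatility, the tail analysis reduces to the inequality $\min(x,y)\le\sqrt{xy}$ and to Fatou's lemma, and the limit follows from a recursion for characteristic functions. The proof also yields the joint limit law of the entries and removes most of the mixing conditions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and motivation}
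When a time series has no fourth moment, the fluctuations of its sample covariances are caused by a few large observations, and one expects stable limits. Davis and Resnick \cite{DR85,DR86} established such limits for linear processes, and Davis and Mikosch \cite{DM01} for univariate stochastic volatility models. Jan\ss en et al.\ \cite{JMRX} treated the multivariate model
\begin{equation}\label{eq:model}
X_{it}=\sigma_{it}\,Z_{it}\,,\qquad i,t\in\bbz\,,
\end{equation}
with iid noise $(Z_{it})$ and an independent volatility field $(\sigma_{it})$. In their Case (1) the heavy tails come from the noise. The sample covariance matrix is then asymptotically diagonal, with independent stable entries (Theorems 3.3 and 3.6 in \cite{JMRX}; we use the numbering of the arXiv version). In their Case (2) the heavy tails come from a log-linear volatility. Large values may then occur in clusters, and off-diagonal entries may survive in the limit (Theorems 4.6 and 4.10). These four theorems are the main results of \cite{JMRX}, and Theorem~4.6 requires by far the most work.

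The stable limits in \cite{JMRX} are deduced from a general theorem of Mikosch and Wintenberger \cite{MW16}, which rests on large deviation theory. To apply it, one determines the spectral tail process and verifies a mixing, an anti-clustering and a vanishing small values condition. In Case (2) the first of these steps requires the multivariate limit measures of vectors of power products. They are found with the help of a theorem of Jan\ss en and Drees \cite{JD16} that relates joint exceedances to a linear program.

Results related to Case (1) are due to Mikosch and Straumann \cite{MS06}, Bartkiewicz et al.\ \cite{BJMW}, Kulik and Soulier \cite{KS12} and, in growing dimension, Heiny and Mikosch \cite{HM19}. We are not aware of a second proof in Case (2). The closest work is that of Kifer and Varadhan \cite{KV17}, who obtain tails and stable limits for polynomials in finitely many independent variables with tails $c\,x^{-\alpha}(\log x)^k$, $k\ge0$. Their setting includes neither infinite products nor the convolution equivalent case, which is the one that produces off-diagonal limits.

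\subsection{Aims, main results and structure}
Our aim is to derive all four theorems directly from classical facts about independent real random variables. The assumptions are stated in Section~\ref{sec:model}. Section~\ref{sec:case1} deals with Case (1). Given the volatility, the characteristic function of the diagonal is a product, and the ergodic theorem identifies its limit. This is a standard device, a simple instance of the principle of conditioning of Jakubowski \cite{J86}.

The main contribution is the treatment of Case (2) in Section~\ref{sec:case2}. It has three steps.
\begin{enumerate}
\item We compute the tail of a finite sum of power products (Proposition~\ref{prop:tail}). In one regime, the geometric mean of two products is again a power product, with fewer leading factors; this replaces the linear program. In the other regime, we apply Fatou's lemma twice. No limit measure is needed.
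\item For a volatility of finite range, the characteristic functions of the partial sums satisfy an approximate first order recursion (Lemma~\ref{lem:rec}). This replaces the theorem of \cite{MW16}.
\item We let the range tend to infinity, as is customary for linear processes \cite{DR85}; see also Matsui and Mikosch \cite{MM25} for stochastic volatility models with tail index~2.
\end{enumerate}
The outcome is Theorem~\ref{thm:main}, which gives the joint limit of any finite family of entries. For a single entry it contains Theorem~4.6 of \cite{JMRX}. For the whole matrix it yields their Theorem~4.10 and the limits of the eigenvalues; see Theorem~\ref{thm:eigen2}. One assertion of their Theorem~4.6 needs a correction: the limit of an off-diagonal entry is in general not totally skewed (Remark~\ref{rem:compare}). In both cases we use mixing only for diagonal entries with $\alpha\in(2,4)$.

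No result of \cite{JMRX} is used, but three moment estimates are adapted from that paper, and we point them out where they occur. The classical facts on stable laws and regular variation that we quote are stated in Appendices~\ref{app:A} and~\ref{app:B}.

\section{The model}\label{sec:model}
In \eqref{eq:model}, the field $(Z_{it})$ is iid, the field $(\sigma_{it})$ is non-negative and strictly stationary, and the two are independent. Generic elements are denoted by $Z,\sigma,X$, and we exclude the trivial case $X=0$ a.s. For fixed $p\ge1$ let
\[
\bfS=(S_{ij})_{1\le i,j\le p}\,,\qquad S_{ij}=\sum_{t=1}^nX_{it}X_{jt}\,,
\]
and let $\la_{(1)}\ge\cdots\ge\la_{(p)}$ be the eigenvalues of $\bfS$. A non-negative random variable is {\em regularly varying with index} $\alpha$ if its tail is $x^{-\alpha}$ times a slowly varying function. In both cases below $|X|$ has this property. We choose $(a_n)$ with $n\,\P(|X|>a_n)\to1$, so that $a_n=n^{1/\alpha+o(1)}$, and put $c_n=0$ for $\alpha<2$ and $c_n=n\,\E[X^2]$ for $\alpha>2$. The letter $c$ denotes unspecified positive constants, and $\|\cdot\|_2$ is the spectral norm.

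\subsection{Case (1): $Z$ dominates the tail}
Here $|Z|$ is regularly varying with index $\alpha>0$, and $\E[\sigma^{\alpha+\vep}]<\infty$ for some $\vep>0$. By Lemma~\ref{lem:rv}(1),
\begin{equation}\label{eq:an}
n\,\P(Z^2>a_n^2)\to1/\E[\sigma^\alpha]\,.
\end{equation}

\subsection{Case (2): $\sigma$ dominates the tail}
Here
\begin{equation}\label{eq:sigma}
\log\sigma_{it}=\sum_{k,l\in\bbz}\psi_{kl}\,\eta_{i-k,t-l}\,,
\end{equation}
where $\psi_{kl}\ge0$, $\max\psi_{kl}=1$, $\sum\psi_{kl}<\infty$, the field $(\eta_u)_{u\in\bbz^2}$ is iid, and the series converges absolutely a.s. The variable $\ex^\eta$ is regularly varying with index $\alpha>0$, and $\E[|Z|^{\alpha+\vep}]<\infty$ for some $\vep>0$. As in \cite{JMRX}, one of the following two conditions is assumed, where $\eta'$ is an independent copy of $\eta$:
\begin{gather}
\E[\ex^{\alpha\eta}]=\infty\,,\label{eq:inf}\\
\lim_{x\to\infty}\P(\eta+\eta'>x)/\P(\eta>x)\ \text{ exists in }(0,\infty)\,.\label{eq:conv}
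\end{gather}
The second one is {\em convolution equivalence}. We write $\psi^{ij}=\max_{k,l}(\psi_{kl}+\psi_{k+i-j,l})$. Thus $1\le\psi^{ij}\le2=\psi^{ii}$.

\subsection{Stable laws}
All limits will be expressed through the functions
\[
\Psi_\beta(s)=\begin{cases}-\Gamma(1-\beta)\,|s|^\beta\,\ex^{-\ii\pi\beta\,{\rm sign}(s)/2}\,,&\beta\in(0,2)\setminus\{1\}\,,\\
-\pi|s|/2\,,&\beta=1\,.\end{cases}
\]
For $\beta\ne1$ this is the log-characteristic function of a $\beta$-stable law that is totally skewed to the right, and for $\beta=1$ that of a symmetric Cauchy law. Note that $\Psi_\beta(s)=s_+^\beta\Psi_\beta(1)+s_-^\beta\Psi_\beta(-1)$.

\section{Case (1): $Z$ dominates the tail}\label{sec:case1}
\subsection{Stable limit theory for the diagonal}
\begin{theorem}\label{thm:case1}
Consider Case {\rm(1)} with $\alpha\in(0,4)\setminus\{2\}$. Assume that $(\sigma_{1t})_{t\in\bbz}$ is ergodic and, if $\alpha>2$, that
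\begin{equation}\label{eq:vol}
a_n^{-2}\sum_{t=1}^n\big(\sigma_{1t}^2-\E[\sigma^2]\big)\stp0\,.
\end{equation}
Then $a_n^{-2}(S_{ii}-c_n)_{i\le p}\std(\xi_i)_{i\le p}$, where the $\xi_i$ are iid with log-characteristic function $\Psi_{\alpha/2}$.
\end{theorem}

\begin{remark}
Theorem 3.3 of \cite{JMRX} assumes strong mixing with $\sum_h\alpha_h^{\delta/(2+\delta)}<\infty$ and $\E[\sigma^{2\max(2+\delta,\alpha+\vep)}]<\infty$. These conditions imply ours. Strong mixing implies ergodicity. Davydov's inequality $|\cov(\sigma_{10}^2,\sigma_{1h}^2)|\le8\,\alpha_h^{\delta/(2+\delta)}\|\sigma^2\|_{L^{2+\delta}}^2$ (see Doukhan \cite{D94}, Section 1.2.2) shows that the sum in \eqref{eq:vol} has variance $O(n)=o(a_n^4)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:case1}]
Let $T_{it}=Z_{it}^2$ if $\alpha<2$ and $T_{it}=Z_{it}^2-\E[Z^2]$ if $\alpha>2$, and let $\varphi$ be the characteristic function of $T_{it}$. By \eqref{eq:vol} we may replace $S_{ii}-c_n$ by $\sum_{t\le n}\sigma_{it}^2T_{it}$. Given the volatility, the normalized vector then has characteristic function
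\[
\prod_{i\le p,\,t\le n}z_{it}\,,\qquad z_{it}=\varphi(\theta_i\sigma_{it}^2/a_n^2)\,,\qquad \theta\in\bbr^p\,.
\]
By Lemma~\ref{lem:iid} and \eqref{eq:an},
\begin{equation}\label{eq:z}
n\,(z_{it}-1)\to\Psi_{\alpha/2}(\theta_i)\,\sigma_{it}^\alpha/\E[\sigma^\alpha]\qquad\text{a.s.}
\end{equation}
The same lemma gives $|\varphi(s)-1|\le c\,\P(|s|Z^2>1)$ for $s$ near zero, hence for all $s$. Therefore $n|z_{it}-1|\le c\,(1+\sigma_{it}^{\alpha+\vep})$ by Lemma~\ref{lem:rv}(1). By dominated convergence, \eqref{eq:z} holds in $L^1$ and $n\,\E[|z_{it}-1|^2]\to0$. Stationarity and the ergodic theorem now yield $\sum_{t\le n}(z_{it}-1)\stp\Psi_{\alpha/2}(\theta_i)$. Since $|z_{it}|\le1$, we also have
\[
\Big|\prod_{i,t}z_{it}-\prod_{i,t}\ex^{z_{it}-1}\Big|\le\sum_{i,t}|z_{it}-1|^2\stp0\,.
\]
Hence $\prod_{i,t}z_{it}\stp\exp\big(\sum_i\Psi_{\alpha/2}(\theta_i)\big)$, and we take expectations.
\end{proof}

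\subsection{Eigenvalues of the sample covariance matrix}
The next result contains both parts of Theorem 3.6 in \cite{JMRX}; the iid field corresponds to $\sigma=1$. We keep the moment argument used there for the second part, which covers the first part as well.

\begin{theorem}\label{thm:eigen1}
Consider Case {\rm(1)} with $\alpha\in(0,4)$, and assume $\E[Z]=0$ if $\alpha\ge2$. Then
\begin{equation}\label{eq:diag}
a_n^{-2}\|\bfS-\diag(\bfS)\|_2\stp0\,.
\end{equation}
If the conditions of Theorem~\ref{thm:case1} hold as well, then $a_n^{-2}(\la_{(i)}-c_n)_{i\le p}$ converges in distribution to the decreasing rearrangement of $(\xi_i)_{i\le p}$.
\end{theorem}
\begin{proof}
Choose $\gamma>\alpha/2$ so close to $\alpha/2$ that $\gamma<\min(\alpha,2)$, $2\gamma\le\alpha+\vep$, and $\gamma<1$ if $\alpha<2$. For $i\ne j$,
\[
\E[|S_{ij}|^\gamma]\le2n\,\E[|X_{i0}X_{j0}|^\gamma]\le2n\,\E[\sigma^{2\gamma}]\,(\E[|Z|^\gamma])^2=o(a_n^{2\gamma})\,.
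\]
For $\gamma<1$ the first step is subadditivity. Otherwise it is the inequality of von Bahr and Esseen \cite{BE65} for independent centered summands, applied given the volatility. This proves \eqref{eq:diag}. The last claim follows since the ordered eigenvalues of a symmetric matrix are continuous functions of its entries.
\end{proof}

\section{Case (2): $\sigma$ dominates the tail}\label{sec:case2}
Fix a finite non-empty set $I$ of pairs $(i,j)$, the entries to be studied, and put
\[
\psi_I=\max_{(i,j)\in I}\psi^{ij}\,,\qquad\beta=\alpha/\psi_I\,,\qquad\zeta_u=\ex^{\psi_I\eta_u}\,,\qquad\zeta_A=\prod_{u\in A}\zeta_u
\]
for finite $A\subset\bbz^2$. The $\zeta_u$ are iid and regularly varying with index $\beta$. Let $G_d(x)=\P(\zeta_A>x)$ for $|A|=d$; in particular $G_0(x)=0$ for $x\ge1$. By Lemma~\ref{lem:rv}, $\zeta_A$ is regularly varying with index $\beta$ for $d\ge1$, and
\begin{equation}\label{eq:G}
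G_d=o(G_{d+1})\ \text{ under \eqref{eq:inf}}\,,\qquad G_d\sim d\,(\E[\zeta^\beta])^{d-1}G_1\ \text{ under \eqref{eq:conv}}\,.
\end{equation}

\subsection{Regular variation of sums of power products}
By a {\em monomial} we mean a product
\[
Y=W\prod_u\zeta_u^{w_u}\,,\qquad0\le w_u\le1\,,
\]
with finitely many non-zero exponents, where $W$ is a function of the $Z$-field with a finite moment of some order larger than $\beta$. Its {\em leading set} is $\Lambda=\{u:w_u=1\}$. We have $Y=\zeta_\Lambda V$, where $V$ is independent of $\zeta_\Lambda$ and has a finite moment of some order larger than $\beta$. For any $V$ with these two properties and $d=|\Lambda|$,
\begin{equation}\label{eq:mono}
\P(\pm\zeta_\Lambda V>x)=\E[V_\pm^\beta]\,G_d(x)+o(G_{d\vee1}(x))\,,\qquad x\to\infty\,.
\end{equation}
This is Lemma~\ref{lem:rv}(1) for $d\ge1$ and Markov's inequality for $d=0$. The {\em coefficient of $\zeta_A$ in $Y$} is
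\[
[Y]_A=\1(A\subset\Lambda)\,Y/\zeta_A\,.
\]
For sums of monomials it is defined term by term, and we write $[\,\cdot\,]_u$ if $A=\{u\}$.

\begin{proposition}\label{prop:tail}
Let $r\ge1$ and let $T=Y_1+\cdots+Y_N$ be a sum of monomials whose leading sets have at most $r$ elements. Put $\rho=r$ under \eqref{eq:inf} and $\rho=1$ under \eqref{eq:conv}. Then
\[
\lim_{x\to\infty}\frac{\P(\pm T>x)}{G_\rho(x)}=\sum_{|A|=\rho}\E\big[([T]_A)_\pm^\beta\big]<\infty\,.
\]
\end{proposition}
\begin{proof}
It suffices to treat the right tail. Write $Y_k=\zeta_{\Lambda_k}V_k$ as above.

{\em The case \eqref{eq:inf}.} The geometric mean $|Y_kY_l|^{1/2}$ is a monomial with leading set $\Lambda_k\cap\Lambda_l$. If $\Lambda_k\ne\Lambda_l$, this set has fewer than $r$ elements. So, by \eqref{eq:G} and \eqref{eq:mono}, for $0<\delta<1/N$,
\[
\P(|Y_k|>\delta x,\,|Y_l|>\delta x)\le\P(|Y_kY_l|^{1/2}>\delta x)=o(G_r(x))\,.
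\]
Let $B_A$ be the sum of the terms with leading set $A$. Outside an event of probability $o(G_r(x))$, all terms of modulus larger than $\delta x$ have the same leading set $A$. In that situation $|T-B_A|\le N\delta x$, and $|B_{A'}|\le N\delta x$ for $A'\ne A$. Therefore, up to errors $o(G_r(x))$,
\[
\sum_A\P\big(B_A>(1+N\delta)x\big)\le\P(T>x)\le\sum_A\P\big(B_A>(1-N\delta)x\big)\,.
\]
Now apply \eqref{eq:mono} to $B_A$. The sets with $|A|<r$ contribute $o(G_r(x))$, and $B_A=\zeta_A[T]_A$ for $|A|=r$. The claim follows as $\delta\downarrow0$.

{\em The case \eqref{eq:conv}.} Let $F$ be a finite set containing all indices $u$ that occur in $T$. The events $\Omega_u=\{\zeta_u>\zeta_v\text{ for all }v\in F\setminus\{u\}\}$, $u\in F$, are disjoint. Let $\mathcal F_u$ be generated by the $Z$-field and the $\zeta_v$, $v\ne u$. Let $U$ be one of $T,N|Y_1|,\ldots,N|Y_N|$. Given $\mathcal F_u$, it is a locally bounded function of $\zeta_u\in[0,\infty)$, and $U/\zeta_u\to[U]_u$ as $\zeta_u\to\infty$. Moreover, $\Omega_u$ occurs for all large $\zeta_u$. Regular variation of $\zeta_u$ gives
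\begin{equation}\label{eq:cond}
\P(\{U>x\}\cap\Omega_u\mid\mathcal F_u)/G_1(x)\to([U]_u)_+^\beta\qquad\text{a.s.}
\end{equation}
Put $H_x=\sum_k\1(N|Y_k|>x)$, so that $\1(T>x)\le H_x$. By \eqref{eq:G} and \eqref{eq:mono},
\[
\frac{\E[H_x]}{G_1(x)}\to N^\beta\sum_k|\Lambda_k|\,(\E[\zeta^\beta])^{|\Lambda_k|-1}\,\E[|V_k|^\beta]=\sum_{u\in F}\sum_k\E\big[([N|Y_k|]_u)^\beta\big]=:c_H<\infty\,.
\]
Let $c_T=\sum_{u\in F}\E[([T]_u)_+^\beta]\le c_H$. We restrict the non-negative variables $\1(T>x)$ and $H_x-\1(T>x)$ to the events $\Omega_u$, and use \eqref{eq:cond} and Fatou's lemma on each of these events:
\[
\liminf_{x\to\infty}\frac{\P(T>x)}{G_1(x)}\ge c_T\,,\qquad
\liminf_{x\to\infty}\frac{\E[H_x]-\P(T>x)}{G_1(x)}\ge c_H-c_T\,.
\]
The second inequality says that $\limsup_{x\to\infty}\P(T>x)/G_1(x)\le c_T$.
\end{proof}
A splitting into asymptotically independent groups also underlies the tail calculation in \cite{KV17}. The double use of Fatou's lemma is the argument of Pratt \cite{P60}.

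\subsection{Stable limit theory for the entries}
For $(i,j)\in I$ we have
\[
X_{it}X_{jt}=Z_{it}Z_{jt}\prod_u\zeta_u^{w^{ijt}_u}\,,\qquad w^{ijt}_{(k,s)}=\frac{\psi_{i-k,t-s}+\psi_{j-k,t-s}}{\psi_I}\in[0,1]\,.
\]
The product may be infinite, but its exponents are summable. So the leading set $\Lambda^{ij}_t$ is finite, the other exponents are bounded away from~1, and we can define $V$ and $[X_{it}X_{jt}]_A$ as before. As in \cite{JMRX}, Jensen's inequality gives, for summable $v_u\in[0,\gamma]$ and $0<\gamma<\beta$,
\begin{equation}\label{eq:jensen}
\E\Big[\prod_u(1\vee\zeta_u)^{v_u}\Big]\le\big(\E[(1\vee\zeta)^\gamma]\big)^{\sum_uv_u/\gamma}<\infty\,.
\end{equation}
Also, $\beta\le\alpha$, and $\beta=\alpha/2$ if $i=j$. It follows that
\begin{equation}\label{eq:Vstar}
|V|\le V^*:=|Z_{it}Z_{jt}|\prod_{u\notin\Lambda_t^{ij}}(1\vee\zeta_u)^{w_u^{ijt}}\,,\qquad\E[(V^*)^q]<\infty\ \text{ for some }q>\beta\,.
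\end{equation}
Thus \eqref{eq:mono} applies to $X_{it}X_{jt}$.

From now on $r=\max_{(i,j)\in I}|\Lambda_0^{ij}|\ge1$, and $\rho$ is as in Proposition~\ref{prop:tail}. Let $(b_n)$ satisfy $n\,\P(|X_{i0}X_{j0}|>b_n)\to1$ for some pair in $I$ that attains this maximum. By \eqref{eq:G} and \eqref{eq:mono}, $(b_n)$ is regularly varying with index $1/\beta$, and
\[
\kappa=\lim_{n\to\infty}n\,G_\rho(b_n)\quad\text{exists in }(0,\infty)\,.
\]
Let $\mathcal A$ consist of the $\rho$-element subsets of $\bbz^2$ whose smallest time coordinate is zero, and put
\[
Q_A^{ij}=\sum_{t\in\bbz}[X_{it}X_{jt}]_A\,,\qquad A\in\mathcal A\,.
\]
Only finitely many pairs $(A,t)$ give a non-zero term.

\begin{theorem}\label{thm:main}
Consider Case {\rm(2)} and assume one of the following conditions:
\begin{enumerate}
\item[(i)] $\beta<1$.
\item[(ii)] $\beta=1$, $I$ consists of one pair $(i,j)$ with $i\ne j$, and $Z$ is symmetric.
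\item[(iii)] $\beta\in(1,2)$. If $I$ contains a pair with $i\ne j$, then $Z$ is symmetric. If $I$ contains a pair with $i=j$, then the strong mixing coefficients $(\alpha_h)$ of $(\sigma_{1t})_{t\in\bbz}$ satisfy
\begin{equation}\label{eq:mix}
n\sum_{h\ge1}\min(\alpha_h,b_n^{-2})\to0\,.
\end{equation}
\end{enumerate}
Then
\[
b_n^{-1}\big(S_{ij}-c_n\1(i=j)\big)_{(i,j)\in I}\std(\xi_{ij})_{(i,j)\in I}\,,
\]
where the limit is jointly $\beta$-stable with log-characteristic function
\begin{equation}\label{eq:limit}
L(\theta)=\kappa\sum_{A\in\mathcal A}\E\Big[\Psi_\beta\Big(\sum_{(i,j)\in I}\theta_{ij}\,Q_A^{ij}\Big)\Big]\,,\qquad\theta\in\bbr^I\,.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
(1) For $I=\{(i,j)\}$ this covers all cases of Theorem 4.6 in \cite{JMRX}, without the polynomial mixing rate that is assumed there throughout. For $i=j$ and $\beta>1$, that theorem also assumes $\sup_nn\sum_{h\ge r_n}\alpha_h<\infty$ for some integers $r_n=o(b_n^2/n)$. This implies \eqref{eq:mix}. Indeed, for fixed $N$ the left-hand side of \eqref{eq:mix} is at most $n\,r_{Nn}/b_n^2+c/N$, and the first term tends to zero because $b_{Nn}/b_n\to N^{1/\beta}$.

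(2) For $I=\{(i,j)\}$ the limit is non-degenerate. Some $Q_A^{ij}$ is a non-empty finite sum of the $Z_{it}Z_{jt}$ with positive weights. With positive probability all the $Z$'s involved are non-zero and have the same sign, and then $Q_A^{ij}>0$.

(3) If $i=j$, then $Q_A^{ij}\ge0$ and the limit is totally skewed to the right. Theorem 4.6 of \cite{JMRX} states this for $i\ne j$ as well. That cannot hold in general, since $S_{ij}$ is symmetric when $Z$ is. The correct skewness is given by \eqref{eq:limit}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a random variable $Y$, write $Y^\circ=Y-\E[Y]$ if $\beta>1$ and $Y^\circ=Y$ otherwise. Under our conditions $S_{ij}-c_n\1(i=j)=S_{ij}^\circ$.

\smallskip\noindent
(1) {\em Truncation.} Define $X_{it}^{(m)}$ by keeping only the terms with $|k|,|l|\le m$ in \eqref{eq:sigma}. Take $m$ so large that, for $(i,j)\in I$, the monomial $X_{it}^{(m)}X_{jt}^{(m)}$ still has leading set $\Lambda=\Lambda_t^{ij}$, and write it as $\zeta_\Lambda V^{(m)}$. Then
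\begin{equation}\label{eq:dom}
|V^{(m)}|\le V^*\qquad\text{and}\qquad V^{(m)}\to V\ \text{ a.s. as }m\to\infty\,.
\end{equation}
Let $L^{(m)}$ be the expression \eqref{eq:limit} formed with $X^{(m)}$ and the same $\kappa$. For $A\subset\Lambda$ with $|A|=\rho$, the coefficient of $\zeta_A$ is bounded in modulus by $\zeta_{\Lambda\setminus A}V^*$. This bound has a finite $\beta$-th moment, because $A=\Lambda$ under \eqref{eq:inf} and $\E[\zeta^\beta]<\infty$ under \eqref{eq:conv}. By dominated convergence, $L$ is finite and continuous, and $L^{(m)}(\theta)\to L(\theta)$.

\smallskip\noindent
(2) {\em The limit for fixed $m$.} The sequence $Y_t=\sum_{(i,j)\in I}\theta_{ij}X_{it}^{(m)}X_{jt}^{(m)}$ is stationary and $M$-dependent for $M=2m+1$. We apply Lemma~\ref{lem:rec} to $U_{nt}=Y_t^\circ/b_n$. For $\beta/2<\gamma<\min(1,\beta)$ we have $\delta_n\le2\,\E[|Y_1^\circ|^\gamma]\,b_n^{-\gamma}$, so $n\delta_n^2\to0$.

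Centering does not change tail constants, and $Y_1+\cdots+Y_N$ is symmetric under (ii). Every $\rho$-element set is a time shift of exactly one $A\in\mathcal A$. Hence Proposition~\ref{prop:tail}, Lemma~\ref{lem:iid} and stationarity give, for fixed $N$,
\[
n\,(\varphi_{nN}-1)\to\kappa\sum_{A\in\mathcal A}\sum_{s\in\bbz}\E\Big[\Psi_\beta\Big(\sum_{t=s+1}^{s+N}[Y_t]_A\Big)\Big]\,.
\]
Here $[Y_t]_A=0$ unless $t\in J=\{-m,\ldots,m\}$. For $N\ge M$, the windows $\{s+1,\ldots,s+N\}$ cut out each non-empty proper initial or final segment of $J$ once, and all of $J$ exactly $N-2m$ times. Subtracting the relations for $N=M+1$ and $N=M$, we get $n\,(\varphi_{n,M+1}-\varphi_{nM})\to L^{(m)}(\theta)$. By Lemma~\ref{lem:rec},
\begin{equation}\label{eq:fixedm}
\E\big[\ex^{\ii(Y_1^\circ+\cdots+Y_n^\circ)/b_n}\big]\to\ex^{L^{(m)}(\theta)}\,,\qquad n\to\infty\,.
\end{equation}

\smallskip\noindent
(3) {\em Removing the truncation.} Fix $(i,j)\in I$ and put
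\[
D_t=\big(X_{it}X_{jt}-X_{it}^{(m)}X_{jt}^{(m)}\big)/b_n\,,\qquad\Delta=\sum_{t=1}^nD_t^\circ\,.
\]
It remains to show that
\begin{equation}\label{eq:goal}
\lim_{m\to\infty}\limsup_{n\to\infty}\P(|\Delta|>\delta)=0\,,\qquad0<\delta<1\,.
\end{equation}
Indeed, by \eqref{eq:fixedm} and \eqref{eq:goal} the characteristic function of $(S_{ij}^\circ/b_n)_{(i,j)\in I}$ tends to $\ex^L$. L\'evy's continuity theorem then applies, and the limit is $\beta$-stable since $L(y\theta)=y^\beta L(\theta)$ for $y>0$.

We have $b_nD_0=\zeta_\Lambda(V-V^{(m)})$, and $\E[|V-V^{(m)}|^\beta]\to0$ by \eqref{eq:Vstar} and \eqref{eq:dom}. So \eqref{eq:G}, \eqref{eq:mono} and Lemma~\ref{lem:rv}(2) yield
\begin{equation}\label{eq:small}
\lim_{m\to\infty}\lim_{n\to\infty}n\,\E\big[\min(|D_0|^a,|D_0|^b)\big]=0\,,\qquad0\le a<\beta<b\,.
\end{equation}

{\em The case $\beta<1$.} Since $\min(1,|\Delta|)\le\sum_t\min(1,|D_t|)$, \eqref{eq:goal} follows from \eqref{eq:small}.

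{\em The case $\beta\ge1$, $i\ne j$.} Given the $\eta$-field, the $D_t$ are independent and symmetric. Truncation at $|D_t|=1$ and Chebyshev's inequality give $\P(|\Delta|>\delta)\le\delta^{-2}n\,\E[\min(1,D_0^2)]$, and \eqref{eq:small} applies again.

{\em The case $\beta>1$, $i=j$.} For $K\ge1$ put
\[
R_t=K\wedge(X_{it}^2/b_n)\,,\qquad R_t'=K\wedge\big((X_{it}^{(m)})^2/b_n\big)\,,\qquad\ov D_t=R_t-R_t'\,.
\]
Then $|D_0-\ov D_0|\le(\zeta_\Lambda V^*/b_n-K)_+$. As $(y-K)_+\le K\min(y/K,(y/K)^2)$, Lemma~\ref{lem:rv}(2) gives $\limsup_nn\,\E[|D_0-\ov D_0|]\le c\,K^{1-\beta}$, with $c$ independent of $m$ and $K$. So it suffices to show, for fixed $K$, that $\var(\sum_{t\le n}\ov D_t)$ vanishes as $n\to\infty$ and then $m\to\infty$.

As in \cite{JMRX}, we combine mixing with a bound on mixed moments at large lags. Fix $\gamma\in(1,\beta)$. Only finitely many $w_u^{ii0}$ exceed $\gamma-1$. Hence there is $h_0$ such that $w_u^{ii0}+w_u^{iih}\le\gamma$ for all $u$ and all $h>h_0$. For these $h$, \eqref{eq:jensen} shows that $\E[R_0R_h]$ and $\E[R_0'R_h']$ are at most $c\,b_n^{-2}$. Integrating out the noise and using the covariance inequality for bounded variables (\cite{D94}, Section 1.2.2), we also get $\cov(R_0,R_h)\le4K^2\alpha_h$.

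All $R_t,R_t'$ are bounded non-decreasing functions of the independent variables $\eta_u$ and $Z_{is}^2$. Any two such functions are non-negatively correlated, by the inequality of Harris \cite{H60}. (It passes from finitely many variables to $R_t$ by bounded convergence.) Dropping the two mixed covariances, we obtain for $h>h_0$,
\begin{align*}
\cov(\ov D_0,\ov D_h)&\le\cov(R_0,R_h)+\cov(R_0',R_h')\\
&\le c\,K^2\min(\alpha_h,b_n^{-2})+c\,b_n^{-2}\,\1(h\le2m)\,.
\end{align*}
Since $\ov D_0^{\,2}\le K^2\min(1,D_0^2)$, it follows that
\[
\var\Big(\sum_{t=1}^n\ov D_t\Big)\le(2h_0+1)K^2\,n\,\E[\min(1,D_0^2)]+c\,K^2\,n\sum_{h\ge1}\min(\alpha_h,b_n^{-2})+\frac{c\,m\,n}{b_n^2}\,.
\]
The three terms vanish by \eqref{eq:small}, \eqref{eq:mix} and $\beta<2$, respectively. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}\label{rem:nomix}
If $\E[\eta^2]<\infty$, condition \eqref{eq:mix} can be dropped. In that case $g(s)=\log\E[\zeta^s]$ has a bounded second derivative on $[0,\gamma]$, so $g(w+w')-g(w)-g(w')\le c\,ww'$. The variable $X_{it}^2/b_n-R_t$ is also non-decreasing. Hence, by the inequality of Harris, for $h>h_0$,
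\[
b_n^2\cov(R_0,R_h)\le\cov(X_{i0}^2,X_{ih}^2)\le(\E[X^2])^2\Big(\exp\Big(c\sum_uw_u^{ii0}w_u^{iih}\Big)-1\Big)\,.
\]
The right-hand side is summable in $h$, because $\sum_h\sum_uw_u^{ii0}w_u^{iih}\le(\sum\psi_{kl})^2$. So the middle term in the variance bound can be replaced by $c\,n/b_n^2$.
\end{remark}

\subsection{Eigenvalues of the sample covariance matrix}
We now take $I=\{1,\ldots,p\}^2$, so that $\psi_I=2$ and $\beta=\alpha/2$. The leading sets are
\begin{equation}\label{eq:leading}
\Lambda_t^{ii}=(i,t)-\{(k,l):\psi_{kl}=1\}\,,\qquad\Lambda_t^{ij}=\Lambda_t^{ii}\cap\Lambda_t^{jj}\,.
\end{equation}
The diagonal pairs attain $r$, and we may choose $b_n=a_n^2$. The next result contains Theorem 4.10 and Corollary 4.11 of \cite{JMRX}. These assume the conditions of their Theorem 4.6 for all pairs, which imply ours by Remark~\ref{rem:compare}(1).

\begin{theorem}\label{thm:eigen2}
Consider Case {\rm(2)} with $\alpha\in(0,4)\setminus\{2\}$. If $\alpha>2$, assume \eqref{eq:mix} and, for $p\ge2$, that $Z$ is symmetric. Then
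\[
a_n^{-2}\big\|\bfS-\big(S_{ij}\1(\psi^{ij}=2)\big)_{i,j\le p}\big\|_2\stp0\,,
\]
and $a_n^{-2}(\la_{(i)}-c_n)_{i\le p}$ converges in distribution to the ordered eigenvalues of the $\alpha/2$-stable matrix $(\xi_{ij})$ given by \eqref{eq:limit}. Under \eqref{eq:inf}, relation \eqref{eq:diag} holds as well, and $(\xi_{ij})$ is diagonal with iid diagonal entries having log-characteristic function $\Psi_{\alpha/2}$.
\end{theorem}
\begin{proof}
The eigenvalues converge by Theorem~\ref{thm:main} and continuous mapping. If $|\Lambda_0^{ij}|<\rho$, then all $Q_A^{ij}$ vanish, so $\xi_{ij}=0$ and $a_n^{-2}S_{ij}\stp0$. This applies when $\psi^{ij}<2$, since $\Lambda_0^{ij}$ is then empty.

Under \eqref{eq:inf} we have $\rho=r$. Distinct translates of a non-empty finite set are distinct sets, so \eqref{eq:leading} gives $|\Lambda_0^{ij}|<r$ for all $i\ne j$. For the same reason, each $i$ contributes to \eqref{eq:limit} through exactly one pair $(A,t)$, and different $i$ have different sets $A$. Hence $L(\theta)=\kappa\,\E[V^\beta]\sum_i\Psi_\beta(\theta_{ii})$, where $V=X_{10}^2/\zeta_{\Lambda_0^{11}}$. Finally, $\kappa\,\E[V^\beta]=\lim_nn\,\P(X^2>a_n^2)=1$ by \eqref{eq:mono}.
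\end{proof}

\appendix
\section{Some stable limit theory}\label{app:A}
The first lemma is the stable limit theorem for iid summands, written in terms of characteristic functions.

\begin{lemma}\label{lem:iid}
Let $G$ be the tail of a regularly varying random variable with index $\beta\in(0,2)$, and let $\P(\pm T>x)/G(x)\to c_\pm\in[0,\infty)$. Assume that $\E[T]=0$ if $\beta>1$ and that $T$ is symmetric if $\beta=1$. Then
\[
\lim_{x\to\infty}\frac{\E[\ex^{\ii sT/x}]-1}{G(x)}=c_+\Psi_\beta(s)+c_-\Psi_\beta(-s)\,,\qquad s\in\bbr\,.
\]
\end{lemma}
\begin{proof}
For $c_++c_->0$ see Feller \cite{F71}, Section XVII.5. If $c_+=c_-=0$, bound the modulus of the numerator by $c\,\E[\min(|T/x|^a,|T/x|^b)]$, with $(a,b)=(0,1),(0,2),(1,2)$ for $\beta<1$, $\beta=1$, $\beta>1$, and use Lemma~\ref{lem:rv}(2).
\end{proof}

For $M$-dependent sequences, the description of the stable limit through two consecutive partial sums goes back to Jakubowski and Kobus \cite{JK89}; see also Bartkiewicz et al.\ \cite{BJMW}. Heinrich \cite{H82} treats such sums by a recursive factorization of the characteristic function. We need only the following version of these ideas.

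\begin{lemma}\label{lem:rec}
For each $n$, let $(U_{nt})_{t\ge1}$ be a real, strictly stationary, $M$-dependent sequence, with $M$ fixed. Put
\[
\varphi_{nk}=\E[\ex^{\ii(U_{n1}+\cdots+U_{nk})}]\,,\qquad\delta_n=\E[|\ex^{\ii U_{n1}}-1|]\,.
\]
If $n\delta_n^2\to0$ and $n\,(\varphi_{n,M+1}-\varphi_{nM})\to L$, then $\varphi_{nn}\to\ex^L$.
\end{lemma}
\begin{proof}
We drop the index $n$ and put $z=\varphi_{M+1}-\varphi_M$ and $e(k,l)=\exp(\ii\sum_{k<t\le l}U_t)$. For $k\ge2M$ we have $\varphi_{k+1}-\varphi_k=\E[E_1E_2E_3]$, where
\[
E_1=e(0,k-2M)\,,\quad E_2=e(k-2M,k-M)\,,\quad E_3=e(k-M,k)\,(\ex^{\ii U_{k+1}}-1)\,.
\]
The modulus $|E_3|=|\ex^{\ii U_{k+1}}-1|$ is independent of $E_2$, and $\E[|E_2-1|]\le M\delta$. So replacing $E_2$ by 1 changes the expectation by at most $M\delta^2$. By independence, $\E[E_1E_3]=\varphi_{k-2M}\,z$. Since $|z|\le\delta$ and $|\varphi_k-\varphi_{k-2M}|\le2M\delta$, we arrive at
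\[
|\varphi_{k+1}-(1+z)\,\varphi_k|\le3M\delta^2\,.
\]
Iteration gives $|\varphi_n-(1+z)^{n-2M}\varphi_{2M}|\le3Mn\delta^2\ex^{n|z|}\to0$. It remains to note that $\varphi_{2M}\to1$ and $nz\to L$.
\end{proof}

\section{Tail behavior of products of regularly varying random variables}\label{app:B}
\begin{lemma}\label{lem:rv}
Let $\zeta,\zeta_1,\zeta_2,\ldots\ge0$ be iid and regularly varying with index $\beta>0$, and let $G_d(x)=\P(\zeta_1\cdots\zeta_d>x)$. Limits are taken as $x\to\infty$.
\begin{enumerate}
\item Let $q>\beta$. Then $\P(y\zeta>x)\le c\,(1+y^q)\,G_1(x)$ for $x\ge1$, $y\ge0$. If $V$ is independent of $\zeta$ and $\E[|V|^q]<\infty$, then $\P(\pm\zeta V>x)/G_1(x)\to\E[V_\pm^\beta]$.
\item If $\P(|T|>x)/G_1(x)\to c_0\in[0,\infty)$ and $0\le a<\beta<b$, then
\[
\frac{\E[\min(|T/x|^a,|T/x|^b)]}{G_1(x)}\to c_0\Big(\frac\beta{\beta-a}+\frac\beta{b-\beta}\Big)\,.
\]
\item The product $\zeta_1\cdots\zeta_d$ is regularly varying with index $\beta$.
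\item If $\zeta>0$ and $G_2/G_1$ has a finite limit, then $\E[\zeta^\beta]<\infty$ and $G_d/G_1\to d\,(\E[\zeta^\beta])^{d-1}$.
\item If $\E[\zeta^\beta]=\infty$, then $G_d/G_{d+1}\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) consists of Potter's bound and the lemma of Breiman \cite{B65}, and (2) is Karamata's theorem; see Bingham et al.\ \cite{BGT}, Section 1.5. Part (3) is due to Embrechts and Goldie \cite{EG80}. Part (4) is the basic property of convolution equivalent distributions, applied to $\log\zeta$; see Chover et al.\ \cite{CNW}, Embrechts and Goldie \cite{EG82}, Foss and Korshunov \cite{FK07} and, for distributions on the whole line, Pakes \cite{P04}. For (5), Fatou's lemma and (3) give
\[
\liminf_{x\to\infty}\frac{G_{d+1}(x)}{G_d(x)}=\liminf_{x\to\infty}\E\Big[\frac{G_d(x/\zeta)}{G_d(x)}\Big]\ge\E[\zeta^\beta]=\infty\,.\qedhere
\]
\end{proof}

\end{document}
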